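# Optimal Order-of-Addition Designs via Swaps of Consecutive Labels

Claude

*Autonomous unpublished manuscript*

*Abstract*: Peng, Mukerjee and Lin showed that, in an order-of-addition experiment with possibly tapered pairwise order effects, the uniform design measure maximizes every concave, signed permutation invariant criterion. We give a simpler proof of this theorem in its full generality. The model enters only through the effect of interchanging two consecutive labels. The rest is a fixed point argument that needs neither the action of a general permutation on the regressors nor any summation of moment matrices. The companion results on eigenvalues and on optimal fractions also receive short proofs, the latter without evaluating any moment matrix.

## 1. Introduction

This paper concerns experiments in which $m$ components are added one after another and the response depends on the order used. As only a few of the $m!$ orders can usually be run, one needs a standard against which to judge a selection. Van Nostrand (1995) proposed modelling the response through the relative order of each pair of components, and Voelkel (2019) studied fractions that match the full design under this model. Peng, Mukerjee and Lin (2019) justified the full design as the standard. Their main result, restated as Theorem 1 below, shows that it is optimal under a wide class of criteria, even if pairwise effects fade with distance.

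Their proof is the simplest earlier one known to us, and later work follows it. Zheng and Rios (2024) adapt it to a model with transition effects, and Chen et al. (2025) to constrained orders. It has two main steps. A lemma first builds a signed permutation matrix for each of the $m!$ relabelings, by re-sorting each relabeled pair and tracking its sign and distance. A double sum over relabelings and treatments then identifies an average of moment matrices with the moment matrix of the full design.

We aim at a proof that needs neither the general lemma nor the double sum. If only the labels $i$ and $i+1$ are interchanged, exactly one regressor changes sign, and the effect on the others can be read off from their definition. A design measure that is unchanged by these interchanges must be uniform, so it can be recognized without calculation. The underlying principle, that averaging over symmetries cannot harm a design, is common to both proofs. It goes back to Kiefer (1959); see also Pukelsheim (1993, Chapter 13). Our other two tools, the centroid of a finite orbit and sorting by adjacent transpositions, are classical as well.

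The main theorem is treated in § 3. The other two theorems of Peng et al. (2019), on which it does not depend, are taken up in §§ 4 and 5. The proofs are collected in the appendix and invoke no earlier result on designs.

## 2. Model formulation

Label the components $1,\ldots,m$, where $m\ge 3$. A treatment is an ordering $a=a_1\ldots a_m$ of the labels, and $A$ denotes the set of all treatments. Let $1=c_1\ge\cdots\ge c_{m-1}\ge 0$ be known constants. For distinct components $i$ and $j$, define

$$
z_{ij}(a)=\begin{cases} c_h, & \text{if $i$ stands $h$ places before $j$ in $a$},\\ -c_h, & \text{if $i$ stands $h$ places after $j$ in $a$}.\end{cases}\tag{1}
$$

Put $q=m(m-1)/2$ and $p=q+1$, and let $x(a)$ be the $p\times 1$ vector consisting of 1 followed by the $z_{ij}(a)$ with $i<j$. The response from $a$ has mean $x(a)^T\beta$, with $\beta$ unknown, and the errors are uncorrelated with a common variance. The choice $c_h=1$ for all $h$ gives the usual pairwise order model.

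A design measure $w$ places nonnegative weights $w(a)$, with total 1, on $A$. Its moment matrix is

$$
M(w)=\sum_{a\in A}w(a)\,x(a)x(a)^T. \tag{2}
$$

An exact design is represented by its relative frequencies. Thus the full design is represented by the uniform measure $w_0$, and we write $M_0=M(w_0)$.

## 3. Optimality of the uniform design measure

A criterion is a function $\phi$ from the $p\times p$ nonnegative definite matrices to $[-\infty,\infty)$, larger values being better. It is signed permutation invariant if $\phi(R^TMR)=\phi(M)$ for every $M$ and every $R$ obtained from a permutation matrix by changing the signs of any of its entries. The $D$-, $A$-, $E$- and $MS$-criteria all have this property and are concave.

**Theorem 1** (Peng, Mukerjee and Lin). *Let $\phi$ be concave and signed permutation invariant. Then, whatever the $c_h$, the inequality $\phi(M_0)\ge\phi\{M(w)\}$ holds for every design measure $w$.*

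By a *swap* we mean an interchange of two consecutive labels $i$ and $i+1$, wherever they stand in a treatment. For instance, with $m=4$, swapping 2 and 3 has the effect

$$
(z_{12},z_{13},z_{14},z_{23},z_{24},z_{34})\longmapsto(z_{13},z_{12},z_{14},-z_{23},z_{34},z_{24}),
$$

a change which $\phi$ cannot detect. The measures that can be reached from $w$ by swaps are therefore as good as $w$, and their centroid is at least as good. No swap moves the centroid, and this forces it to be uniform.

Some comments on the argument follow.

(i) It makes no use of the values of the $c_h$. Concavity is needed only to ensure that the sets $\{M:\phi(M)\ge t\}$ are convex, and invariance is needed for only $m-1$ matrices $R$. There is no assumption of continuity, monotonicity or nonsingularity, nor that an optimal measure exists.

(ii) It applies unchanged to Theorem 1 of Chen et al. (2025), where the components fall into groups that are added in a fixed order and only pairs within a group enter the model. Label the components consecutively, group by group, and allow only swaps within a group. These suffice for the sorting step in the proof, since $i+1$ can precede $i$ only when the two are in the same group.

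(iii) The averaging cannot be avoided, because Theorem 1 is itself equivalent to a statement about averages. Let $H$ be the convex hull of the finitely many matrices $R^TM(w)R$, with $R$ as above, and let $-\phi(M)$ be the Frobenius distance from $M$ to $H$. This $\phi$ is concave and signed permutation invariant, and vanishes at $M(w)$. Hence Theorem 1 gives $M_0\in H$. Conversely, $M_0\in H$ implies the inequality in Theorem 1 for every criterion considered there. This is an instance of the group majorization studied by Giovagnoli, Pukelsheim and Wynn (1987).

## 4. Eigen-analysis

Efficiencies relative to $w_0$ are computed from the eigenvalues of $M_0$. Let $B$ be the $m\times q$ matrix whose column for the pair $i<j$ is $e_i-e_j$, where $e_i$ is the $i$th unit vector, and put $V=B^TB-2I$. The entry of $V$ for two pairs with exactly one common label is 1 if that label is the smaller in both pairs or the larger in both, and $-1$ otherwise. All other entries are zero. Define

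$$
b_0=\frac1q\sum_{h=1}^{m-1}(m-h)c_h^2,\qquad
b_1=\frac{2}{m(m-1)(m-2)}\sum_{h,h'}(m-h-h')\,c_h(2c_{h+h'}-c_{h'}), \tag{3}
$$

the second sum being over positive integers with $h+h'<m$.

**Theorem 2** (Peng, Mukerjee and Lin). *We have $M_0=\mathrm{diag}(1,\,b_0I+b_1V)$. Its spectrum consists of $1$, together with $m-1$ copies of $b_0+(m-2)b_1$ and $(m-1)(m-2)/2$ copies of $b_0-2b_1$.*

Our evaluation of the entries of $M_0$ is essentially the original one. The saving lies in the eigenvalues, where the incidence matrix $B$ replaces a computation of $V^2$ in six cases. This is a standard device in graph theory, and Georgiou, Evangelaras and Stylianou (2026) already use it for the model with $c_h=1$ for all $h$.

## 5. Optimal fractional designs

Now let $c_h=1$ for all $h$, and let $m=2s\ge4$. The fraction $d^*$ of Peng et al. (2019), which Chen, Mukerjee and Lin (2020) later refined using block designs, can be described as follows. Take a set $C$ of $s$ components that contains component 1, and let $\bar C$ be its complement. List the orderings of $C$ as $f_1,\ldots,f_{s!}$ and those of $\bar C$ as $g_1,\ldots,g_{s!}$, in any manner. By concatenation, form the $2(s!)$ treatments

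$$
f_r\,g_r\quad\text{and}\quad \tilde g_r\,f_r,\qquad r=1,\ldots,s!, \tag{4}
$$

where $\tilde g_r$ is $g_r$ read backwards. Doing this for every such $C$ gives the $m!/s!$ runs of $d^*$.

**Theorem 3** (Peng, Mukerjee and Lin). *The moment matrix of $d^*$ equals $M_0$. Consequently, no design with $m!/s!$ runs is better than $d^*$ under any criterion covered by Theorem 1.*

The original proof finds each entry of the moment matrix by counting the sets $C$ of various types, and compares the outcome with Theorem 2. Ours shows that the runs (4) have the same moment matrix as the corresponding part of the full design. It needs no counting and does not use Theorem 2.

## 6. Discussion

The three theorems are due to Peng et al. (2019), and our contribution is confined to their proofs. The original proof of Theorem 1 is already short, and ours rests on the same invariance principle. What it removes is the construction of matrices for arbitrary relabelings, the attendant sign rule, and the identity for the averaged moment matrix. To extend Theorem 1 to another order-of-addition model, it is enough to check that a swap permutes the regressors up to sign.

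## Appendix

### Proof of Theorem 1

Let $\sigma$ swap the labels $i$ and $i+1$. It turns a treatment $a$ into a treatment $\sigma a$, and a design measure $w$ into the measure $\sigma w$ that puts weight $w(a)$ on $\sigma a$. Components $i$ and $i+1$ merely trade places. So, by (1), $x(\sigma a)$ arises from $x(a)$ by negating $z_{i,i+1}$, exchanging $z_{ki}$ with $z_{k,i+1}$ for $k<i$, and exchanging $z_{ik}$ with $z_{i+1,k}$ for $k>i+1$. By (2), $M(\sigma w)$ arises from $M(w)$ by applying this signed permutation to both rows and columns. Hence a swap never changes the value of the criterion.

Given $w$, let $W$ be the set of measures obtainable from $w$ by successive swaps. It is finite, since its members only rearrange the weights of $w$. Let $\bar w$ be the mean of its members. As they all have the same criterion value and $M(\cdot)$ is linear, concavity gives $\phi\{M(\bar w)\}\ge\phi\{M(w)\}$.

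Each swap maps $W$ into itself and is its own inverse, so it permutes $W$ and fixes $\bar w$. Thus treatments that differ by a swap have equal weight under $\bar w$. But swaps carry any treatment to $12\ldots m$: in every other treatment some $i+1$ precedes $i$, and swapping these gives a treatment earlier in dictionary order. Hence $\bar w=w_0$. □

### Proof of Theorem 2

Let $E$ denote expectation when $a$ is uniform on $A$, and let $i,j,k,l$ be distinct labels. Interchanging $i$ and $j$ preserves the distribution of $a$, negates $z_{ij}$ and fixes $z_{kl}$. Hence $E(z_{ij})=E(z_{ij}z_{kl})=0$. Also $E(z_{ij}^2)=b_0$, as $i$ and $j$ are $h$ places apart with probability $(m-h)/q$.

The three positions occupied by $i,j,k$ have successive gaps $h,h'$ with probability $(m-h-h')/\binom m3$. Given these positions, $i$ is equally likely to be first, second or third, and $z_{ij}z_{ik}$ then equals $c_hc_{h+h'}$, $-c_hc_{h'}$ or $c_{h'}c_{h+h'}$, respectively. Summing and using the symmetry between $h$ and $h'$, we get $E(z_{ij}z_{ik})=b_1$ from (3). Since $z_{ji}=-z_{ij}$, also $E(z_{ji}z_{ki})=b_1$ and $E(z_{ji}z_{ik})=-b_1$. Thus $M_0=\mathrm{diag}(1,b_0I+b_1V)$.

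Finally, $BB^T=mI-J$, where $J$ is the $m\times m$ matrix of ones. Its only nonzero eigenvalue is $m$, with multiplicity $m-1$, and so the same is true of $B^TB$. Therefore $V=B^TB-2I$ has $m-1$ eigenvalues equal to $m-2$, and its other $(m-1)(m-2)/2$ eigenvalues equal $-2$. The spectrum of $M_0$ follows. □

### Proof of Theorem 3

Let $A_C$ be the set of treatments whose first $s$ components form either $C$ or $\bar C$. As $C$ varies, these sets partition $A$ into parts of equal size, while the sets (4) partition $d^*$ into parts of equal size. It therefore suffices to show that $x(a)x(a)^T$ has the same average over (4) as over $A_C$.

Divide the entries of $x(a)$ into blocks $1,u,v,t$, where $u$ holds the pairs within $C$, $v$ the pairs within $\bar C$, and $t$ the remaining pairs. As every $c_h$ is 1, $u$ depends only on the ordering of $C$, and $v$ only on the ordering of $\bar C$. Moreover, $t$ equals a fixed vector $t_0$ if $C$ comes first, and $-t_0$ otherwise.

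Over (4), as over $A_C$, each of the two orderings and the sign of $t$ is uniformly distributed. Hence the diagonal blocks of the two averages agree, and $u$, $v$ and $t$ have mean zero in both cases. Over $A_C$ these three vectors are independent, so every off-diagonal block has average zero.

In (4), the $r$th pair of runs has the form $(1,u_r,v_r,t_0)$ and $(1,u_r,-v_r,-t_0)$. Thus $uv^T$ and $ut^T$ cancel within each pair, while $vt^T$ sums to $2(\sum_r v_r)t_0^T=0$. The off-diagonal blocks therefore have average zero here too. So $d^*$ has moment matrix $M_0$, and its optimality follows from Theorem 1. □
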